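# A Direct Proof of Asymptotic Normality for $L$-Statistics with Random Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kaji's limit theorem for $L$-statistics with random weights. The idea is never to invert the empirical distribution function. The theorem as printed is false: it lacks a tail condition, and its covariance formula is incorrect. First, we prove the corrected theorem under a necessary and sufficient tail condition. Second, we derive that condition from each of the tail bounds on which the original argument relies. Third, we give short proofs of the quantile-scale results that our argument bypasses. Finally, we treat trimming at sample quantiles and its bootstrap under a second moment.

## 1. Introduction

The object of this paper is the statistic
$$\hat\beta=\int_0^1 m(\mathbb Q_n)\,d\mathbb K_n ,$$
in which $m$ is smooth, $\mathbb Q_n$ is the quantile function of an i.i.d. sample, and $\mathbb K_n$ accumulates bounded random weights. For nonrandom weights it is a classical $L$-statistic [5, 8, 9]. The main result of Kaji [7, Proposition 5.2] asserts that finitely many such statistics are jointly asymptotically normal, and gives a covariance formula and an estimator. It assumes a piecewise smooth distribution, a $(2+c)$th moment of $m(X)$, and uniform weak convergence of the weighted empirical processes.

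The proof in [7] uses a new tightness theory, a central limit theorem in $L_1$, weighted bounds for the empirical process, and Hadamard differentiability of three maps. Beare and Kaji have since sharpened the quantile step [1] and treated integrated quantiles [2], without random weights. We know of no other proof for general random weights.

Our argument rests on a cancellation. Let $\mathbb F_n$ and $\mathbb G_n$ be the ordinary and weighted empirical distribution functions. The original proof inverts $\mathbb F_n$ once to obtain $\mathbb Q_n$, and again to obtain $\mathbb K_n$ from $\mathbb G_n$. But
$$\mathbb G_n=\mathbb K_n\circ\mathbb F_n,\qquad \int_0^1 m(\mathbb Q_n)\,d\mathbb K_n=\int m\,d\mathbb G_n. \tag{1.1}$$
Thus $\hat\beta$ is linear in the process whose convergence is assumed. What remains needs only Fubini's theorem, the continuous mapping theorem, and the variance of a binomial variable. For nonrandom weights, (1.1) is classical and underlies the work of Boos [5]. Our truncation is the standard argument of [4, Theorem 3.2].

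The statement in [7] cannot be proved verbatim. The Appendix gives counterexamples to two of its assertions.

1. **Convergence.** Whenever $m(X)$ is unbounded, some weights satisfy the hypotheses while $\sqrt n\hat\beta$ is not tight under any centering. We prove convergence with no added assumption when $m$ has bounded variation over the range of $X$. For monotone $m$, this is exactly the case in which the assertion is true. For all other $m$, we prove it under a tail condition that is necessary and sufficient in the sense of Theorem 3.1.
2. **Covariance.** The printed formula and its estimator equal zero for the sample mean. We give the correct formula, and a consistent estimator when the covariance kernel has the i.i.d. form.

**Example 1 (Trimming on other variables).** The motivating case in [7] is an average of $x_iy_i$ after observations with extreme $x_i$ or $y_i$ are discarded. The rank of $x_iy_i$ does not determine whether it is kept, so $\mathbb K_n$ is random. Section 5 handles this case under conditions on the population alone.

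Section 2 fixes notation and Section 3 states the main results. Sections 4 and 5 are complements on the quantile scale and the bootstrap. Proofs are in Section 6; the whole proof of the main results is Section 6.1.

## 2. The Setup

Let $(X_{i1},\dots,X_{id})$, $i\le n$, be i.i.d. with arbitrary marginal distribution functions $F_j$ and quantile functions $Q_j$. Let $m_j$ be continuously differentiable with $\mathbb E\,m_j(X_{ij})^2<\infty$. The weights satisfy $|w_{ij}|\le M$. They may depend on $n$, on the whole sample, and on further randomness. We drop $j$ when discussing one coordinate.

Let $\mathbb K_n$ be continuous with $\mathbb K_n(0)=0$. Its slope on $(\frac{i-1}n,\frac in)$ is the weight of the $i$th smallest observation, with ties broken arbitrarily. Put
$$\mathbb G_n(x)=\frac1n\sum_{i=1}^n w_i1\{X_i\le x\}.$$
Then (1.1) holds, and both integrals equal $n^{-1}\sum_i w_im(X_i)$.

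We center at the distribution function $G_n$ of any nonrandom signed measure with $|dG_n|\le M\,dF$, and set $\beta_n=\int m\,dG_n$. This covers both centerings in [7]:

- $G_n=\mathbb E\mathbb G_n$ gives $\beta_n=\mathbb E\hat\beta$.
- $G_n=K\circ F$, with $K$ an $M$-Lipschitz function and $K(0)=0$, gives $\beta_n=\int m(Q)\,dK$. In this case we write $\kappa_n=\sqrt n(\mathbb K_n-K)$.

Define
$$\mathbb Z_n=\sqrt n(\mathbb F_n-F),\qquad \Gamma_n=\sqrt n(\mathbb G_n-G_n),\qquad S_n=\sqrt n(\hat\beta-\beta_n)=\int m\,d\Gamma_n .$$
Let $\mathbb D$ be the space of càdlàg functions on $[-\infty,\infty]$ with the uniform norm. Weak convergence is understood as in [11].

**Condition (A).** $(\Gamma_{n1},\dots,\Gamma_{nd})\leadsto\Gamma$ in $\mathbb D^d$, where $\Gamma$ is tight, centered and Gaussian.

This is the convergence hypothesis of [7] in the form that its proof uses; see Section 2 and Proposition 3.5 there. It is written there for uniform variables $U_i$. With $X_i=Q(U_i)$, composition with $F$ gives (A).

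Fix $a_r\downarrow-\infty$ and $b_r\uparrow\infty$, with $a_r\le Q(1/2)\le b_r$, such that
$$m^r(y):=m(a_r\vee y\wedge b_r)\to m(y)\quad\text{in }L_2(F).$$
For monotone $m$, any such endpoints will do. In general they exist because, beyond any $t$, there is a $b$ with $m(b)^2\Pr(X>t)\le\mathbb E[m(X)^2;X>t]$, and likewise on the left.

By the fundamental theorem of calculus,
$$m^r(y)=\int1\{y\le x\}\,\mu^r(dx),\qquad \mu^r(dx):=m(b_r)\,\delta_\infty(dx)-m'(x)1_{[a_r,b_r]}(x)\,dx. \tag{2.1}$$
The signed measure $\mu^r$ is finite, so Fubini's theorem gives
$$S_n=\int\Gamma_n\,d\mu^r+R_n^r,\qquad R_n^r:=\int(m-m^r)\,d\Gamma_n. \tag{2.2}$$

**Condition (T).** In each coordinate, $\lim_r\limsup_n\mathbb E(|R_n^r|\wedge1)=0$.

## 3. Convergence of $L$-Statistics

In the main theorem, $\Gamma_n$ and $S_n$ denote the vectors of all $d$ coordinates.

**Theorem 3.1 ($L$-statistic).** *Assume (A), and put $\xi_j^r=\int\Gamma_j\,d\mu_j^r$. The following are equivalent.*

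*(i) Condition (T) holds.*

*(ii) $\xi^r$ converges in probability to a vector $\xi$, and $(\Gamma_n,S_n)\leadsto(\Gamma,\xi)$.*

*In that case $\xi$ is centered normal, with*
$$\operatorname{Cov}(\xi_j,\xi_k)=\lim_{r\to\infty}\iint\operatorname{Cov}\bigl(\Gamma_j(x),\Gamma_k(y)\bigr)\,\mu_j^r(dx)\,\mu_k^r(dy). \tag{3.1}$$

We next verify (T), one coordinate at a time. Let $\lambda(dx)=|m'(x)|\,dx$. To allow a random total weight, put
$$\tilde\Gamma_n=\Gamma_n-\Gamma_n(\infty)1\{F\ge\tfrac12\},\qquad \tilde\kappa_n(u)=\kappa_n(u)-\kappa_n(1)1\{u\ge\tfrac12\}.$$

**Proposition 3.2 (Tails).** *Suppose that*
$$\int\sqrt{F(1-F)}\,d\lambda<\infty. \tag{3.2}$$
*Then each of the following implies (T).*

*(i) Condition (A) holds and $\lambda\{0<F<1\}<\infty$. Here (3.2) is automatic.*

*(ii) $|\tilde\Gamma_n|\le C_nq+M|\mathbb Z_n|$ for a fixed $q\in L_1(\lambda)$ and some $C_n=O_P(1)$.*

*(iii) $G_n=K\circ F$, and the sequence $\tilde\kappa_n\circ F$ is tight in $L_1(\lambda)$.*

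*Remark.* Condition (3.2) is the hypothesis of [7, Proposition 4.2], which the original proof invokes. Suppose that $m$ is nondecreasing and $m(X)$ has a $(2+c)$th moment. Markov's inequality gives $F(1-F)\le1\wedge C|m|^{-2-c}$. Substituting $y=m(x)$ shows that $[F(1-F)]^\rho\in L_1(\lambda)$ for every $\rho>1/(2+c)$. Hence (3.2) holds, and (ii) includes the weighted bound in [7, Lemma 3.4].

*Remark.* The original proof needs $\kappa_n$ to converge in a norm that dominates both $\|\kappa\|_\infty$ and $\int|\kappa|\,d(m\circ Q)$, with $m$ nondecreasing. This implies (iii). Indeed, $d(m\circ Q)$ is the image of $\lambda$ under $F$ on $(0,1)$, and a finite norm forces $\kappa_n(1)=0$ unless $m\circ Q$ is bounded near $1$. So our results apply whenever the conclusion of [7, Proposition 3.5] is available to that proof.

When observations and weights are jointly i.i.d., the kernel in (3.1) has the form (3.3) below. That form leads to a simple estimator even if the weights are dependent. Fix $j,k$, and let
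$$\mathbb H_n(x,y)=\frac1n\sum_{i=1}^nw_{ij}w_{ik}1\{X_{ij}\le x,\ X_{ik}\le y\}.$$

**Proposition 3.3 (Covariance).** *Assume (A) and (T). Suppose that $\mathbb H_n,\mathbb G_{nj},\mathbb G_{nk}$ converge pointwise in probability, infinite arguments included, to nonrandom $H,G_j,G_k$, and that*
$$\operatorname{Cov}\bigl(\Gamma_j(x),\Gamma_k(y)\bigr)=H(x,y)-G_j(x)G_k(y). \tag{3.3}$$
*Then*
$$\operatorname{Cov}(\xi_j,\xi_k)=\int m_j(x)m_k(y)\,dH(x,y)-\int m_j\,dG_j\int m_k\,dG_k, \tag{3.4}$$
*and the sample covariance of $w_{ij}m_j(X_{ij})$ and $w_{ik}m_k(X_{ik})$ estimates it consistently.*

In the notation of [7], the kernel (3.3) is $K_{jk}^FF_{jk}-K_j^FK_k^FF_jF_k$. This is the second summand of the printed kernel. The first summand must be dropped, and the boundary atom of $\mu^r$ must be kept. Without (3.3), no formula in these quantities is possible (Example 3).

## 4. Convergence on the Quantile Scale

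Section 3 does not use the delta-method steps of [7], but their conclusions also have short proofs. The first is the linearization of $\hat\beta$. It needs neither (A) nor (T).

**Proposition 4.1 (Linearization).** *Let $G_n=K\circ F$, assume (3.2), and let $\kappa_n$ be tight in $C[0,1]$. Suppose that $K$ is differentiable at $F(x)$ for $\lambda$-almost every $x$ with $0<F(x)<1$. Then*
$$S_n=\int_0^1m(Q)\,d\kappa_n-\int_{\{0<F<1\}}K'(F)\,\mathbb Z_n\,dm+o_P(1).$$

For the distributions in [7], every Lipschitz $K$ qualifies. Between its finitely many jumps, $F$ is a $C^1$ diffeomorphism, so preimages of null sets are null.

The second is differentiability of inversion in $L_1$.

**Theorem 4.2 (Inverse map).** *Let $Q$ be locally absolutely continuous. Let $F+tz_t$ be distribution functions with quantile functions $Q_t$. Suppose that $z_t\to z$ in $L_1(\lambda)$ as $t\to0$, where $z$ is Borel and vanishes outside $\{0<F<1\}$. Then*
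$$\frac{m(Q_t)-m(Q)}t\to-z(Q)\,m'(Q)\,Q'\quad\text{in }L_1(0,1).$$

This gives the differentiability in [1, Theorem 2.1]. It also gives [7, Theorem 4.1] for perturbations confined to the interval that carries $F$. No continuity of $z$ is required. Beare and Kaji [1] already use a Lipschitz bound to replace $z_t$ by $z$. We use it once more to make the direction smooth, after which Scheffé's lemma replaces their four-step estimate.

## 5. Convergence of Bootstrap Statistics

For weights determined by finitely many sample quantiles, we can replace (A) and (T) by conditions on the population. The result is a counterpart of [7, Proposition 6.3] under different hypotheses.

Let $Z_i$ be i.i.d. with law $P$ and empirical measure $\mathbb P_n$. Let $V_1,\dots,V_p$ be real functions of $Z$, not necessarily distinct. Suppose that the distribution function of $V_l$ has derivative $\pi_l>0$ at its $\alpha_l$-quantile $\theta_l$, where $0<\alpha_l<1$. Let $\hat\theta$ be the vector of sample quantiles. Write $\hat\beta_j=\mathbb P_nf_{j,\hat\theta}$, where $f_{j,t}(Z)=m_j(X_j)w_j(Z,t)$.

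**Condition (B).** For $t$ near $\theta$, each $f_{j,t}$ is a fixed finite linear combination of functions $g_t$ such that:

1. for each $l$, $g_t(z)$ is monotone in $t_l$, in a direction that does not depend on $z$ or $t$;
2. $t\mapsto g_t\in L_2(P)$ is continuous at $\theta$;
3. $t\mapsto Pg_t$ is differentiable at $\theta$.

In Example 1, $w$ is a product of indicators $1\{V_l\le t_l\}$ or $1\{V_l\ge t_l\}$, and we take $g_t=m(X)^\pm w$. The first two requirements then hold automatically. The third asks that the trimmed population moments be differentiable in the cutoffs.

**Theorem 5.1 (Quantile adjustments and bootstrap).** *Assume (B). Let $D_{jl}$ be the derivative of $Pf_{j,t}$ in $t_l$ at $\theta$, and put*
$$\psi_j=f_{j,\theta}-\sum_{l=1}^p\frac{D_{jl}}{\pi_l}1\{V_l\le\theta_l\}.$$
*Then $\sqrt n(\hat\beta-Pf_\theta)\leadsto N(0,\operatorname{Cov}\psi)$. Let $\hat\beta^*$ be computed, cutoffs included, from a nonparametric bootstrap sample. The conditional law of $\sqrt n(\hat\beta^*-\hat\beta)$ converges weakly in probability to the same limit.*

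## 6. Proofs

### 6.1. Convergence of $L$-Statistics

**Proof of Theorem 3.1.** Write $\|Y\|_0=\mathbb E(|Y|\wedge1)$ and $\tau_r=\limsup_n\|R_n^r\|_0$, so that (T) says $\tau_r\to0$. The map $\Lambda_r\gamma=(\int\gamma_j\,d\mu_j^r)_{j\le d}$ is bounded and linear on $\mathbb D^d$. We have $\xi^r=\Lambda_r\Gamma$ and, by (2.2), $S_n=\Lambda_r\Gamma_n+R_n^r$.

Assume (i). By continuous mapping,
$$\|\xi^r-\xi^s\|_0=\lim_n\|\Lambda_r\Gamma_n-\Lambda_s\Gamma_n\|_0\le\tau_r+\tau_s .$$
The differences $\xi^r-\xi^s$ are centered normal, so their variances tend to zero. Thus $\xi^r$ converges in $L_2$ to a centered normal vector $\xi$. The normal variables $\Gamma_j(x)$ are bounded in probability uniformly in $x$, so they have bounded variances. Fubini's theorem therefore gives (3.1).

For any 1-Lipschitz $h:\mathbb D^d\times\mathbb R^d\to[0,1]$, continuous mapping gives $\mathbb E^*h(\Gamma_n,\Lambda_r\Gamma_n)\to\mathbb Eh(\Gamma,\xi^r)$, where $\mathbb E^*$ is outer expectation. Hence
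$$\limsup_n|\mathbb E^*h(\Gamma_n,S_n)-\mathbb Eh(\Gamma,\xi)|\le\tau_r+\|\xi^r-\xi\|_0 .$$
Letting $r\to\infty$ proves (ii).

Conversely, (ii) implies $R_n^r=S_n-\Lambda_r\Gamma_n\leadsto\xi-\xi^r$. So $\tau_r=\|\xi-\xi^r\|_0\to0$. ∎

**Proof of Proposition 3.2.** Let $T_r=\mathbb R\setminus[a_r,b_r]$. Since $F(x)\ge\frac12$ exactly when $x\ge Q(\frac12)$,
$$m(y)-m^r(y)=\int_{T_r}\bigl(1\{F(x)\ge\tfrac12\}-1\{y\le x\}\bigr)m'(x)\,dx .$$
The absolute value of the bracket has $dF(y)$-integral $F\wedge(1-F)\le\sqrt{F(1-F)}$. By (3.2), we may integrate against $d\Gamma_n(y)$ and interchange the integrals. This yields
$$R_n^r=-\int_{T_r}\tilde\Gamma_n\,m'\,dx .$$

In each of the three cases, $|\tilde\Gamma_n|\le Y_n+M|\mathbb Z_n|$ for a sequence $Y_n$ that is tight in $L_1(\lambda)$:

- In (i), take $Y_n=2\|\Gamma_n\|_\infty1\{0<F<1\}$, since $\tilde\Gamma_n$ almost surely vanishes where $F$ is $0$ or $1$.
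- In (ii), take $Y_n=|C_nq|$.
- In (iii), take $Y_n=|\tilde\kappa_n\circ F|$. Indeed, (1.1) gives $\tilde\Gamma_n=\tilde\kappa_n(F)+\sqrt n\,[\mathbb K_n(\mathbb F_n)-\mathbb K_n(F)]$, and $\mathbb K_n$ is $M$-Lipschitz.

Since $\mathbb E\mathbb Z_n^2=F(1-F)$, it follows that
$$\mathbb E(|R_n^r|\wedge1)\le\mathbb E\Bigl(1\wedge\int_{T_r}Y_n\,d\lambda\Bigr)+M\int_{T_r}\sqrt{F(1-F)}\,d\lambda .$$
As $r\to\infty$, $\int_{T_r}|y|\,d\lambda\to0$ uniformly over $y$ in any compact subset of $L_1(\lambda)$. By tightness, the first term tends to zero uniformly in $n$. The second tends to zero by (3.2). ∎

**Proof of Proposition 3.3.** Let $F_{jk}$ be the law of $(X_{ij},X_{ik})$. Whatever the dependence of the weights,
$$\mathbb E\Bigl|\int g\,d\mathbb H_n\Bigr|\le M^2\|g\|_{L_1(F_{jk})}. \tag{6.1}$$
If $g$ is a linear combination of indicators of lower quadrants, then $\int g\,d\mathbb H_n$ converges in probability to a constant. By Fatou's lemma, that constant obeys the bound in (6.1). Such $g$ are dense in $L_1(F_{jk})$. Therefore $H$ defines a signed measure with $|dH|\le M^2dF_{jk}$, and (6.1) extends the convergence $\int g\,d\mathbb H_n\to\int g\,dH$ to all integrable $g$. The same argument applies to $\mathbb G_{nj}$ and $\mathbb G_{nk}$. Hence the sample covariance converges in probability to the right side of (3.4).

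By (2.1), (3.3) and Fubini's theorem, the double integral in (3.1) is the right side of (3.4) with $m_j^r,m_k^r$ in place of $m_j,m_k$. These converge in $L_2$, which proves (3.4). ∎

### 6.2. Convergence on the Quantile Scale

For distribution functions $F_1,F_2$, the equivalence $F_i^{-1}(u)\le x\iff u\le F_i(x)$ gives
$$m(F_1^{-1}(u))-m(F_2^{-1}(u))=\int\bigl(1\{u\le F_2(x)\}-1\{u\le F_1(x)\}\bigr)m'(x)\,dx. \tag{6.2}$$

**Proof of Proposition 4.1.** By (3.2), $\mathbb Z_n\in L_1(\lambda)$ almost surely. So we may integrate (6.2), with $(F_1,F_2)=(\mathbb F_n,F)$, against $d\mathbb K_n$ to obtain
$$S_n=\int m(Q)\,d\kappa_n-\int\sqrt n\,[\mathbb K_n(\mathbb F_n)-\mathbb K_n(F)]\,dm .$$
The last integrand almost surely vanishes where $F$ is $0$ or $1$. Elsewhere it differs from $K'(F)\mathbb Z_n$ by
$$e_n=[\kappa_n(\mathbb F_n)-\kappa_n(F)]+\sqrt n\,[K(\mathbb F_n)-K(F)-K'(F)(\mathbb F_n-F)].$$
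For $\lambda$-almost every such $x$, both terms are $o_P(1)$. The first is so because compact subsets of $C[0,1]$ are equicontinuous, and the second by differentiability. Moreover, $|e_n|\le2M|\mathbb Z_n|$. Thus $e_n(x)$ is bounded in $L_2$, so $\mathbb E|e_n(x)|\to0$, and $\mathbb E|e_n|\le2M\sqrt{F(1-F)}$. Dominated convergence gives $\mathbb E\int|e_n|\,d\lambda\to0$. ∎

**Proof of Theorem 4.2.** Splitting $m'$ into its positive and negative parts, we may assume $m'\ge0$. The integrand in (6.2) then has one sign for each $u$, so
$$\|m(F_1^{-1})-m(F_2^{-1})\|_1=\|F_1-F_2\|_{L_1(\lambda)}. \tag{6.3}$$
Put $Ay=-y(Q)m'(Q)Q'$. If $y$ vanishes outside $\{0<F<1\}$, the substitution $x=Q(u)$ gives $\|Ay\|_1=\|y\|_{L_1(\lambda)}$.

Fix $\varepsilon>0$. Choose $g\in C_c^1(0,1)$ with $\int|z(Q)-g|\,m'(Q)Q'\,du<\varepsilon$, and let $y=g\circ F$. If $F(Q(u))>u$, then $Q$ is constant just to the right of $u$. So $F(Q(u))=u$ wherever $Q'(u)>0$. It follows that $Ay=-g\,m'(Q)Q'$ almost everywhere and that $\|z-y\|_{L_1(\lambda)}<\varepsilon$.

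For small $t$, the map $\phi_t(u)=u+tg(u)$ is an increasing diffeomorphism of $[0,1]$. Thus $F+ty=\phi_t\circ F$ is a distribution function with quantile function $Q\circ\phi_t^{-1}$. Since $\phi_t^{-1}(u)=u-tg(u)+o(t)$,
$$\Delta_t:=\frac{m(Q\circ\phi_t^{-1})-m(Q)}t\to Ay\quad\text{almost everywhere}.$$
By (6.3), $\|\Delta_t\|_1=\|y\|_{L_1(\lambda)}=\|Ay\|_1$. Scheffé's lemma then gives $\Delta_t\to Ay$ in $L_1$. Using (6.3) again,
$$\Bigl\|\frac{m(Q_t)-m(Q)}t-Az\Bigr\|_1\le\|z_t-y\|_{L_1(\lambda)}+\|\Delta_t-Ay\|_1+\|y-z\|_{L_1(\lambda)} .$$
The limit superior is at most $2\varepsilon$. ∎

### 6.3. Convergence of Bootstrap Statistics

The monotonicity argument below follows the ideas of Ghosh [6] and Bickel [3]. Expanding the resample about the population and then subtracting is a standard device, also used in [2].

**Proof of Theorem 5.1.** Let $P_n$ be either $\mathbb P_n$ or the bootstrap measure $\mathbb P_n^*$. Let $\theta_n$ be its vector of quantiles, and put $\nu_n=\sqrt n(P_n-P)$. Probabilities refer to the joint law of sample and resample. In both cases, conditioning on the sample shows that $\mathbb E(\nu_ng)^2\le2Pg^2$.

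Take $g_t$ as in (B), and let $v$ be the gradient of $Pg_t$ at $\theta$. For fixed $s$, Chebyshev's inequality and the last two parts of (B) give
$$B_n(s):=\sqrt n\,P_n(g_{\theta+s/\sqrt n}-g_\theta)=v^\top s+o_P(1).$$
Partition any fixed cube into finitely many small cubes. On each, $B_n$ lies between its values at two vertices, by monotonicity. The convergence is therefore uniform on compact sets, and
$$B_n(s_n)=v^\top s_n+o_P(1)\quad\text{whenever }s_n=O_P(1). \tag{6.4}$$

Let $N_{nl}=\nu_n1\{V_l\le\theta_l\}$ and $s_\pm=-N_{nl}/\pi_l\pm\varepsilon$. Applying (6.4) to $g_t=1\{V_l\le t_l\}$ gives
$$\sqrt n\,\bigl(P_n\{V_l\le\theta_l+s_\pm/\sqrt n\}-\alpha_l\bigr)=\pm\pi_l\varepsilon+o_P(1).$$
So $\sqrt n(\theta_{nl}-\theta_l)\in[s_-,s_+]$ with probability tending to one. That is, it equals $-N_{nl}/\pi_l+o_P(1)$. Now apply (6.4), with $s_n=\sqrt n(\theta_n-\theta)$, to the components of each $f_j$:
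$$\sqrt n\,(P_nf_{\theta_n}-Pf_\theta)=\nu_n\psi+o_P(1).$$
For $P_n=\mathbb P_n$, the central limit theorem gives the first claim. Subtracting the two versions of the expansion gives
$$\sqrt n(\hat\beta^*-\hat\beta)=\sqrt n(\mathbb P_n^*-\mathbb P_n)\psi+o_P(1).$$
By Markov's inequality, the remainder is also conditionally negligible, in probability. For square-integrable $\psi$, the conditional law of the leading term converges weakly almost surely to $N(0,\operatorname{Cov}\psi)$. This is the bootstrap theorem for a sample mean [10, Theorem 23.4]. ∎

## Appendix: Counterexamples to the Printed Statement

**Example 2 (A tail condition is needed).** Suppose that $m(X)$ has finite variance and is unbounded, say above. A standard normal $X$ with $m(x)=x$ will do. Let $t_n\to\infty$ so slowly that $\Pr(m(X)>t_n)\ge n^{-1/4}$ for large $n$, and put $k_n=\lceil\sqrt{n/t_n}\,\rceil$. Fix $x_0$ with $0<F(x_0)<1$, and let $E_n=\{\mathbb F_n(x_0)>F(x_0)\}$. On $E_n$, give weight $0$ to the $k_n$ largest values of $m(X_i)$. All other weights are $1$.

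Both $\mathbb G_n$ and the empirical distribution function of the products $w_iX_i$ are uniformly within $k_n/n=o(n^{-1/2})$ of $\mathbb F_n$. So the convergence hypothesis of [7] holds, whichever of the two it is read as describing.

With probability tending to one, at least $k_n$ of the values $m(X_i)$ exceed $t_n$. Thus $\sqrt n(\hat\beta-\mathbb Em(X))$ is $O_P(1)$ off $E_n$, and is at most $O_P(1)-\sqrt{t_n}$ on $E_n$. Since $\Pr(E_n)\to1/2$, no nonrandom centering makes $\sqrt n\hat\beta$ tight.

The step that fails in [7] is the inequality $|\Gamma_n|\le M|\mathbb Z_n|$ at the end of the proof of Proposition 3.5. At the right endpoint, it would force the total weight to be nonrandom. When it does hold, Proposition 3.2(ii) applies with $q=0$.

**Example 3 (The covariance).** Let $X\sim N(1,1)$ and $m(x)=x$. If $w_i\equiv1$, then $K_j^F=K_{jk}^F=1$ in the notation of [7]. The two summands of the printed kernel cancel, and so do their sample analogues. The true variance is $1$.

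Next take weights independent of the sample, in two ways. In the first, they are i.i.d. uniform on $\{1,2\}$. In the second, they are a random arrangement of $\lfloor n/2\rfloor$ ones and $\lceil n/2\rceil$ twos. Both satisfy (A) by Donsker's theorem and (T) by Chebyshev's inequality. Both have $K_j^F=3/2$ and $K_{jj}^F=5/2$. Yet the limiting variances are $11/4$ and $5/2$.
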